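\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[On the curvature criterion for discontinuity]
{On the curvature criterion for discontinuity of planar optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ and $\Lambda$ be smooth, bounded, simply connected planar
domains with $\Omega$ convex. Chodosh, Jain, Lindsey, Panchev and Rubinstein
proved that the optimal transport map from $\Omega$ to $\Lambda$ is
discontinuous if some arc of $\partial\Lambda$ has total curvature less
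than $-\pi$.

We give a short proof that uses no regularity theory. A continuous monotone
map takes a segment to a path that never descends in the direction of that
segment. Viewing such paths from points just outside $\partial\Lambda$ bounds
the tangent angle at both ends of the arc. The argument also applies to
$C^1$ targets and to degenerate densities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be the uniform probability measures on bounded domains
$\Omega,\Lambda\subset\RR^2$. Brenier's theorem \cite{Brenier} says that,
among maps $T$ with $T_\#\mu=\nu$, the cost $\int|T(x)-x|^2\,d\mu$ has a
minimizer, which is unique up to null sets and is almost everywhere the
gradient of a convex function. We call it the optimal transport map (OTM).
Caffarelli \cite{Caf} showed that the OTM is continuous if $\Lambda$ is convex
and can be discontinuous otherwise; see \cite{Jhaveri,MR} for later work on
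such discontinuities.

Wolfson \cite{Wolfson} and Urbas \cite{Urbas} found that boundary arcs of
sufficiently negative total curvature prevent the OTM from being a
diffeomorphism up to the boundary. Chodosh, Jain, Lindsey, Panchev and
Rubinstein \cite{CJLPR} proved that, for convex $\Omega$, an arc of
$\partial\Lambda$ of total curvature less than $-\pi$ forces a discontinuity
in the interior. The difficulty is that nothing is assumed about the map near
the boundary. They use Caffarelli's regularity theory to show that a
continuous OTM is a $C^2$ diffeomorphism. They then transfer the curvature
hypothesis from $\partial\Lambda$ to the image of a convex curve in $\Omega$,
using Janiszewski's separation theorem, the Gauss--Bonnet formula and a case
analysis. Recently Rakshit and Sen \cite[Theorem 1.5]{RS} obtained finer tests
for discontinuity, formulated through a boundary correspondence and its
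holomorphic moments. These recover the curvature criterion for a disk and a
smooth target \cite[Corollary 6.11]{RS}; other convex sources are discussed
there in a remark. We address the following.

\begin{problem}
Derive the curvature criterion from continuity and monotonicity alone.
\end{problem}

The proof below does this. It never differentiates the map, inverts it, or
extends it to the boundary. Besides Brenier's theorem, it uses only the
Jordan--Schoenflies theorem and the existence of continuous arguments.

The idea of contradicting monotonicity comes from \cite{CJLPR}. We measure the
turning of an arc by the secant map from Hopf's proof of the Umlaufsatz
\cite{Hopf}, modified so that one end of the secant may leave the curve. The
half turn that appears as this end returns to the curve is the one familiar
from the Sokhotski--Plemelj formulas. Paths that are monotone in some direction
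have been studied in computational geometry \cite{ACM}. The threshold $-\pi$
is also the one in Kaplan's characterization of close-to-convex functions
\cite{Kaplan}. No result of \cite{ACM,CJLPR,Hopf,Kaplan} is used in the proof.

In Section \ref{sec:main} we state the criterion, reduce it to a statement
about monotone maps, and prove that statement. We close with an example.

\section{A necessary condition for continuity}\label{sec:main}

We identify $\RR^2$ with $\CC$. A \emph{continuous argument} of a nowhere
vanishing continuous function $f$ is a continuous real function $A$ with
$f=|f|e^{iA}$. If the domain of $f$ is homeomorphic to a convex set, then $A$
exists and is unique up to a constant in $2\pi\ZZ$.

Throughout, $\Lambda$ is the bounded domain enclosed by a regular simple
closed curve of class at least $C^1$. By the Jordan--Schoenflies theorem,
$\overline\Lambda$ is homeomorphic to a closed disk. A \emph{boundary arc} is
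an injective unit speed $C^1$ curve $\gamma:[0,L]\to\partial\Lambda$, $L>0$,
oriented so that $i\gamma'$ is the inward normal. Its \emph{turning} is
$\theta(L)-\theta(0)$, where $\theta$ is any continuous argument of $\gamma'$.
If $\partial\Lambda$ is $C^2$, its signed curvature $\kappa$ is defined by
$\gamma''=\kappa\, i\gamma'$. Thus $\kappa=\theta'$, and the turning equals
$\int_\gamma\kappa$.

\begin{theorem}[Chodosh--Jain--Lindsey--Panchev--Rubinstein]\label{thm:main}
Let $\Omega,\Lambda\subset\RR^2$ be bounded, simply connected open domains
whose boundaries are simple closed $C^3$ curves, and let $\Omega$ be convex.
Suppose that
\[
\int_J\kappa<-\pi
\]
for some connected set $J\subset\partial\Lambda$. Then the OTM from $\mu$ to
$\nu$ is discontinuous: no continuous map $\Omega\to\RR^2$ agrees with it
almost everywhere.
\end{theorem}

Recall that a map $T$ is \emph{monotone} if
$\langle T(x)-T(y),x-y\rangle\ge0$ for all $x,y$ in its domain. We prove the
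following more general result.

\begin{theorem}\label{thm:mono}
Let $\Omega\subset\RR^2$ be convex and let $\partial\Lambda$ be $C^1$. If
there is a continuous monotone map $T:\Omega\to\overline\Lambda$ with dense
image, then every boundary arc of $\Lambda$ has turning at least $-\pi$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a continuous map $T:\Omega\to\RR^2$ agrees with the OTM almost
everywhere. Gradients of convex functions are monotone, so $T$ is monotone on
a dense subset of $\Omega$, and hence on $\Omega$. For an open set
$U\subset\RR^2$, the set $T^{-1}(U)$ is open and has $\mu$-measure $\nu(U)$,
so it is nonempty exactly when $U$ meets $\Lambda$. Hence
$\overline{T(\Omega)}=\overline\Lambda$, and Theorem \ref{thm:mono} gives
$\int_\gamma\kappa\ge-\pi$ for every boundary arc $\gamma$. Apart from at most
two points, $J$ is an increasing union of boundary arcs. Therefore
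$\int_J\kappa\ge-\pi$, a contradiction.
\end{proof}

This deduction uses $\mu$ and $\nu$ only through Brenier's theorem and their
supports. It therefore works for any bounded convex domain $\Omega$, any $C^1$
target having a boundary arc of turning less than $-\pi$, and any probability
densities that are positive almost everywhere on the two domains.

The map $T$ enters the proof of Theorem \ref{thm:mono} only through the next
lemma. It expresses the fact that a path which never descends cannot pass
clockwise through the horizontal ray to the right of a point $z$.

\begin{lemma}\label{lem}
Let $T$ be as in Theorem \ref{thm:mono}, and let $a,b\in\overline\Lambda$ be
distinct. After a rotation of the plane, the following hold.
\begin{enumerate}
\item[(i)] $\Ima(b-a)\ge0$.
\item[(ii)] For every $z\notin\overline\Lambda$ and every continuous argument
$A$ of $w\mapsto w-z$ on $\overline\Lambda$, there is no integer $k$ with
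$A(b)<2\pi k<A(a)$.
\end{enumerate}
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $\gamma:[0,L]\to\partial\Lambda$ be a boundary arc. Rotate the plane as in
Lemma \ref{lem}, with $a=\gamma(0)$ and $b=\gamma(L)$; this does not change
the turning. Choose $\epsilon_0>0$ such that
\[
z(s,\epsilon):=\gamma(s)-i\epsilon\gamma'(s)\notin\overline\Lambda
\qquad\text{for } 0\le s\le L,\ 0<\epsilon\le\epsilon_0 .
\]
This is possible by compactness, since $-i\gamma'$ is the outward normal and
$\overline\Lambda$ is locally the region on one side of a graph with slopes in
$(-1,1)$. On the box $[0,L]^2\times[0,\epsilon_0]$ define
\[
F(s,t,\epsilon)=\frac{\gamma(t)-z(s,\epsilon)}{t-s+i\epsilon},
\qquad F(s,s,0)=\gamma'(s).
\]
This function is continuous, because
\[
|F(s,t,\epsilon)-\gamma'(s)|
=\frac{|\gamma(t)-\gamma(s)-(t-s)\gamma'(s)|}{|t-s+i\epsilon|}
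\le\max_{|r-s|\le|t-s|}|\gamma'(r)-\gamma'(s)|.
\]
It has no zeros with $\epsilon>0$ by the choice of $\epsilon_0$, and none with
$\epsilon=0$ because $\gamma$ is injective and $|\gamma'|=1$. So it has a
continuous argument $\Phi$. Put $\phi(s,t)=\Phi(s,t,0)$; this is Hopf's secant
angle. Since $F(0,L,0)=(b-a)/L$, part (i) of the lemma lets us normalize
$\Phi$ so that
\[
\alpha:=\phi(0,L)\in[0,\pi].
\]
As $F(s,t,0)=F(t,s,0)$, the functions $\phi(s,t)$ and $\phi(t,s)$ are
continuous arguments of the same function. They agree on the diagonal, hence
everywhere, so $\phi(L,0)=\alpha$ too. Also, $\theta(s):=\phi(s,s)$ is a
continuous argument of $\gamma'$.

Fix $s\in(0,L)$. For $0<\epsilon\le\epsilon_0$, let $A_\epsilon$ be a
continuous argument of $w\mapsto w-z(s,\epsilon)$ on the topological disk
$\overline\Lambda$. After adding a constant in $2\pi\ZZ$ to $A_\epsilon$,
\[
A_\epsilon(\gamma(t))=\Phi(s,t,\epsilon)+\Arg(t-s+i\epsilon)
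\qquad(0\le t\le L),
\]
where $\Arg$ takes values in $(0,\pi)$. Indeed, both sides are continuous
arguments of $t\mapsto\gamma(t)-z(s,\epsilon)$. Taking $t=0$ and $t=L$ gives
\[
A_\epsilon(a)\to\phi(s,0)+\pi
\quad\text{and}\quad
A_\epsilon(b)\to\phi(s,L)
\qquad\text{as }\epsilon\to0 .
\]
By part (ii) of the lemma, there are therefore no $s\in(0,L)$ and $k\in\ZZ$
with
\begin{equation}\label{eq:forbidden}
\phi(s,L)<2\pi k<\phi(s,0)+\pi .
\end{equation}

As $s\to0$, the outer terms of \eqref{eq:forbidden} tend to $\alpha$ and
$\theta(0)+\pi$. Since $\alpha<2\pi$, the choice $k=1$ shows that
$\theta(0)\le\pi$. As $s\to L$, they tend to $\theta(L)$ and $\alpha+\pi$.
Since $\alpha+\pi>0$, the choice $k=0$ shows that $\theta(L)\ge0$. Hence
$\theta(L)-\theta(0)\ge-\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem}]
Choose $x_n\ne y_n$ in $\Omega$ with $T(x_n)\to a$ and $T(y_n)\to b$, and let
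$e_n=(y_n-x_n)/|y_n-x_n|$. After passing to a subsequence and rotating the
plane (source and target together), we have $e_n=ie^{i\delta_n}$ with
$\delta_n\to0$. Since $\Omega$ is convex and $T$ is continuous,
\[
\sigma_n(r)=T\bigl(x_n+r(y_n-x_n)\bigr),\qquad 0\le r\le1,
\]
is a continuous path in $\overline\Lambda$. Since $T$ is monotone,
$\langle\sigma_n(r),e_n\rangle$ is nondecreasing in $r$. Comparing $r=0$ with
$r=1$ and letting $n\to\infty$ gives (i).

Now let $z$ and $A$ be as in (ii), and suppose that $A(b)<2\pi k<A(a)$. For
large $n$, the continuous function
$\psi(r)=A(\sigma_n(r))-\delta_n-2\pi k$ satisfies $\psi(0)>0>\psi(1)$. So it
takes a value in $(0,\pi)$, and at a later time a value in $(-\pi,0)$. Then
the nondecreasing function
\[
\langle\sigma_n(r)-z,e_n\rangle=|\sigma_n(r)-z|\sin\psi(r)
\]
is first positive and later negative, which is impossible.
\end{proof}

\subsection{An example}
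For a concave circular arc, all the angles in the proof are explicit.

\begin{example}
Suppose that $\gamma(t)=e^{i(c-t)}$, $0\le t\le L<2\pi$, is a boundary arc, so
that $\Lambda$ wraps around the outside of the unit circle. Then
\[
\phi(s,t)=\alpha+\tfrac12(L-s-t),\qquad
\theta(0)=\alpha+\tfrac L2,\qquad \theta(L)=\alpha-\tfrac L2 .
\]
The bounds $\theta(0)\le\pi$ and $\theta(L)\ge0$ become
$\frac L2\le\alpha\le\pi-\frac L2$. No $\alpha$ satisfies them if $L>\pi$, and
only $\alpha=\frac\pi2$ does if $L=\pi$.

As observed in \cite{CJLPR}, the case $L=\pi$ is compatible with a continuous
OTM when corners are allowed. The map $T(x)=x\sqrt{1+|x|^{-2}}$ sends the open
right half of the unit disk onto the right half of the annulus
$\{1<|x|<\sqrt2\}$. It is continuous there and preserves area. It is optimal
because it is the gradient of the convex function
$\int_0^{|x|}\sqrt{1+r^2}\,dr$.
\end{example}

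\end{document}
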